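# Discretizations of generic conservative homeomorphisms without Lax's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guihéneuf proved that the invariant measures of the discretizations of a generic conservative homeomorphism, and even their physical measures, accumulate on all invariant measures of the homeomorphism. We give a short proof that works for every sequence of grids with mesh tending to zero. It does not use the Lax–Alpern theorem, Birkhoff's theorem or ergodic measures. The same lemmas yield his results on cycle lengths and periods, and the Lax–Alpern theorem itself.

## 1. Results

### Setting

As in [G1], $X$ is a compact connected smooth manifold of dimension $n\ge2$, possibly with boundary. Its Riemannian distance $d$ is scaled so that $\operatorname{diam}X=1$. The Borel probability measure $\lambda$ is *good*: it is nonatomic, positive on nonempty open sets, and zero on $\partial X$.

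Let $H$ be the Baire space of $\lambda$-preserving homeomorphisms of $X$, with the uniform distance. A property is *generic* if it holds on a dense $G_\delta$ subset of $H$.

A *sequence of grids* is any sequence of nonempty finite sets $E_N\subset X\setminus\partial X$ with
$$r_N=\max_{x\in X}d(x,E_N)\longrightarrow0 .$$
Let $q_N=|E_N|$, and let $\lambda_N$ be the uniform probability measure on $E_N$. The *discretization* of $f\in H$ is $f_N=P_N\circ f|_{E_N}$, where $P_N:X\to E_N$ is a fixed nearest-point projection. For $\sigma:E_N\to E_N$ put $d(f,\sigma)=\max_{x\in E_N}d(f(x),\sigma(x))$.

Let $\mathcal P$ be the compact space of Borel probability measures on $X$, and let $\mathcal M(g)\subset\mathcal P$ be the set of invariant measures of a map $g$. The *measure of a cycle* is the uniform probability measure on it, so $\mathcal M(f_N)$ is the convex hull of the measures of the cycles of $f_N$. The *physical measure* of $f_N$ is
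$$\mu_N^f=\lim_{m\to\infty}\frac1m\sum_{i<m}(f_N^i)_*\lambda_N\in\mathcal M(f_N).$$

### The main theorem

**Theorem A.** *Fix any sequence of grids. A generic $f\in H$ has the following properties.*

1. *For all $k\ge1$ and $\mu_1,\dots,\mu_k\in\mathcal M(f)$, there is a subsequence along which $f_N$ has exactly $k$ cycles, whose measures converge to $\mu_1,\dots,\mu_k$.*
2. *The set of limit points of $(\mu_N^f)$ is $\mathcal M(f)$.*
3. *The Hausdorff limit points of $(\mathcal M(f_N))$ are exactly the nonempty compact convex subsets of $\mathcal M(f)$. In particular, the upper limit of $\mathcal M(f_N)$ is $\mathcal M(f)$.*

Parts 2 and 3 contain Theorems 56 and 52 of [G1] (arXiv numbering). Part 1 with $k=1$ is the stronger form that Guihéneuf later singled out in the introductions of [G2] and [G3].

On the way we prove the general principle of [G1], in a sharper form. A *type* is a sequence $\mathcal T=(\mathcal T_N)$, where $\mathcal T_N$ is a set of self-maps of $E_N$. It *approximates* $f$ if, for every $\delta>0$, there are infinitely many $N$ for which some $\sigma\in\mathcal T_N$ satisfies $d(f,\sigma)<\delta$.

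**Theorem B.** *Fix a sequence of grids and a type $\mathcal T$. For generic $f\in H$, if $\mathcal T$ approximates $f$, then $f_N\in\mathcal T_N$ for infinitely many $N$.*

Theorem 17 of [G1] is the case in which $\mathcal T$ approximates every element of an open subset of $H$.

### Cycle lengths and periods

**Theorem C.** *Suppose $\lambda_N\to\lambda$. For each large $N$, prescribe a nonempty list of positive integers with sum at most $q_N$, so that the smallest entry tends to infinity with $N$. For generic $f\in H$, there are infinitely many $N$ for which the cycle lengths of $f_N$ are exactly the prescribed list.*

The hypothesis holds for the "well distributed" grids of [G1], whose points lie in cells of equal measure and vanishing diameter that partition $X$. Three choices of list recover known results.

- The list $(q_N)$ shows that infinitely many $f_N$ are cyclic permutations ([M], [G1, Corollary 23]).
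- Splitting $q_N$ into $k_N=o(q_N)$ nearly equal parts gives permutations with exactly $k_N$ cycles.
- The lists $(\lceil tq_N\rceil)$, for rational $t\in(0,1]$, show that the proportion of periodic points of $f_N$ accumulates on all of $[0,1]$. This is Guihéneuf's answer to a question of Ghys.

**Theorem D.** *Fix any sequence of grids. A generic $f\in H$ has a periodic point, and for each $p\ge1$ the following are equivalent:*

1. *$f$ has a point of least period $p$;*
2. *for infinitely many $N$, the map $f_N$ has a single cycle, and its length is $p$;*
3. *for infinitely many $N$, the map $f_N$ has a cycle of length $p$.*

This contains [G1, Proposition 50]. It also shows that the number of periodic points of $f_N$ is bounded along a subsequence.

Together these theorems cover every theorem on conservative homeomorphisms in the introduction of [G1], except the one on the Cesàro frequency of cyclic permutations, whose proof is omitted there. We do not treat frequencies or dissipative homeomorphisms.

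### Previous work and what is new

The only earlier proof of the measure theorems that I know is that of [G1], revised in [G2, Chapter 5]. The new proof occupies Sections 2–4. It differs from [G1] as follows.

| Step | In [G1] | Here |
|---|---|---|
| Approximating an invariant measure | Birkhoff's theorem and recurrence for ergodic measures, then Krein–Milman and self-similar subgrids | One averaging argument for all invariant measures |
| Attracting the grid to the chosen cycles | The Lax–Alpern theorem [L, Al], proved by the marriage theorem and merging of cycles | Projection onto an $\varepsilon$-dense cycle |
| Genericity | Separate Baire arguments, with semicontinuity of $\mathcal M(f)$ | Theorem B alone |
| Extra assumptions on grids | Well distributed, well ordered and self-similar | None |

Several ingredients are known, and we reprove them.

- Lemma 1 goes back to Oxtoby and Ulam [OU]; see also [AP]. Its use to prescribe a discretization comes from [M] and [G1].
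- Lemma 2 is an instance of chain mixing on connected spaces [RW].
- Gluing orbit segments to approximate a measure is Sigmund's idea [S]. A pseudo-orbit version, using Birkhoff's theorem and ergodic decomposition, appears in [T].
- Finite models like those of Section 3 occur in Gromov–Hausdorff approximation [CC].
- Generic existence of periodic points is due to Daalderop and Fokkink [DF], and Akin [Ak] proved it without the annulus theorem. Lemma 6 is a version of this fact.

Beyond textbook facts, Theorems A–C use only the following classical result.

**Homeomorphic measures theorem** [OU, Theorem 2]. *Every good measure on $[0,1]^n$ is the image of Lebesgue measure under a homeomorphism of the cube.*

Around any interior point of $X$, all but countably many small concentric coordinate cubes have $\lambda$-null boundary. Applying the theorem to one of them gives *Lebesgue coordinates*: continuous local coordinates in which $\lambda$ is a constant multiple of Lebesgue measure. This is our only use of the theorem, so it is unnecessary for Lebesgue measure on a torus or cube.

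## 2. From approximations to discretizations

**Lemma 1.**

(i) *If $U\subset X\setminus\partial X$ is open and connected and $a,b\in U$, then some $h\in H$ with compact support in $U$ sends $a$ to $b$.*

(ii) *For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. Let $(a_i)_{i\le k}$ and $(b_i)_{i\le k}$ each consist of distinct interior points, with $d(a_i,b_i)<\delta(\varepsilon)$. Then some $h\in H$ satisfies $d(h,\mathrm{id})<\varepsilon$ and $h(a_i)=b_i$ for all $i$.*

*Proof.* (i) Take nearby points $a\ne b$ in Lebesgue coordinates. Rotate each sphere centred at their midpoint, parallel to a fixed 2-plane containing $b-a$. Let the angle depend continuously on the radius, equal $\pi$ at radius $|b-a|/2$, and vanish from radius $|b-a|$ on. This homeomorphism preserves measure and sends $a$ to $b$. So the group of elements of $H$ compactly supported in $U$ has open orbits in $U$. Since $U$ is connected, there is only one orbit.

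(ii) Fix finitely many charts with values in a half-space, and a compact subset of each chart domain, so that these compact sets cover $X$. A *box* is the preimage under a chart of a cube $\eta\,(m+(-1,1)^n)$, $m\in\mathbb Z^n$, provided that it meets the corresponding compact set.

Colour each box by its chart and by $m \bmod 2$. Distinct boxes of one colour are disjoint, and the number $\kappa$ of colours does not depend on $\eta$.

Take $\eta$ so small that each of these cubes, intersected with the half-space, lies in the range of its chart, and each box has diameter less than $\varepsilon/(2\kappa)$. Since $n\ge2$, a box stays connected when $\partial X$ and finitely many points are removed. Let $\delta(\varepsilon)$ be a Lebesgue number of the cover by boxes, and choose a box $B_i$ containing $a_i$ and $b_i$.

Suppose first that all $2k$ points are distinct. By (i), some $h_i\in H$ supported in $B_i$ sends $a_i$ to $b_i$ and fixes the other $2k-2$ points. Compose the $h_i$ one colour at a time. The maps of one colour together move each point by less than $\varepsilon/(2\kappa)$, so the full composition is $\varepsilon/2$-close to the identity.

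In general, choose distinct interior points $c_i\in B_i$, different from all the $a_j$ and $b_j$. Move $(a_i)$ to $(c_i)$, and then $(c_i)$ to $(b_i)$. ∎

**Proof of Theorem B.** Let $U_m$ be the interior of
$$\{g\in H:\ g_N\in\mathcal T_N\text{ for some }N\ge m\}.$$
The boundary of an open set is closed and nowhere dense, so a generic $f$ lies in no $\partial U_m$. It therefore suffices to show that $f\in\overline{U_m}$ whenever $\mathcal T$ approximates $f$.

Given $\varepsilon>0$, take $N\ge m$ and $\sigma\in\mathcal T_N$ with $d(f,\sigma)<\delta(\varepsilon)$. Choose distinct interior points $b_x$, for $x\in E_N$, so close to $\sigma(x)$ that $d(f(x),b_x)<\delta(\varepsilon)$ and $\sigma(x)$ is the unique grid point nearest to $b_x$.

Lemma 1 gives $h\in H$ with $h(f(x))=b_x$ for all $x\in E_N$ and $d(hf,f)<\varepsilon$. Every $g$ near $hf$ has $g_N=\sigma$, so $hf\in U_m$. ∎

## 3. Pseudo-orbits

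Fix any $f\in H$. An *$\varepsilon$-chain* is a sequence with $d(f(x_i),x_{i+1})<\varepsilon$. An *$\varepsilon$-loop of length $\ell$* is an $\varepsilon$-chain indexed by $\mathbb Z/\ell\mathbb Z$. Repeated points are allowed. For a tuple $x$ of length $\ell$, write $e(x)=\frac1\ell\sum_i\delta_{x_i}$.

We metrize $\mathcal P$ by
$$\rho(\mu,\nu)=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu:\ \varphi\text{ is 1-Lipschitz}\Big\}.$$
This metric is jointly convex, and $\rho(e(x),e(y))\le\frac1\ell\sum_i d(x_i,y_i)$.

**Lemma 2.** *For every $\varepsilon>0$ there is $K$ such that any point can be joined to any point by an $\varepsilon$-chain of exactly $K$ steps.*

*Proof.* By compactness and full support, $c=\inf_z\lambda(B(z,\varepsilon/2))>0$. Let $R_k$ be the set of points reachable from a given point in exactly $k$ steps. Then $R_{k+1}$ is the open $\varepsilon$-neighbourhood of $f(R_k)$.

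If $R_{k+1}\ne X$, connectedness gives a point $z$ with $d(z,f(R_k))=\varepsilon/2$. The ball $B(z,\varepsilon/2)$ lies in $R_{k+1}\setminus f(R_k)$, so
$$\lambda(R_{k+1})\ge\lambda(f(R_k))+c=\lambda(R_k)+c .$$
Also, $R_k=X$ implies $R_{k+1}=X$. Hence $R_K=X$ for $K>1/c$. ∎

**Lemma 3.** *Let $\mu\in\mathcal M(f)$ and $0<\varepsilon<1$. For every large $\ell$ there is an $\varepsilon$-dense $\varepsilon$-loop $x$ of length $\ell$ with $\rho(e(x),\mu)<\varepsilon$.*

*Proof.* Take $K$ from Lemma 2 and an integer $L>4K/\varepsilon$. The map
$$A:\mathcal P\to\mathcal P,\qquad A\nu=\frac1L\sum_{t<L}f^t_*\nu,$$
is continuous and fixes $\mu$.

The measures $e(y)$, with $y$ an $\varepsilon$-dense tuple, are dense in $\mathcal P$. Indeed, finitely supported measures with rational weights are dense, and we may give small rational weights to a finite $\varepsilon$-dense set. So there is an $\varepsilon$-dense tuple $y=(y_j)_{j\in\mathbb Z/m\mathbb Z}$ with $\rho(Ae(y),\mu)<\varepsilon/4$.

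Concatenate the $m$ orbit segments $(y_j,f(y_j),\dots,f^{L-1}(y_j))$. The resulting tuple has measure $Ae(y)$. By Lemma 2, we can replace the last $K-1$ terms of the $j$-th segment so that it leads to $y_{j+1}$ by an $\varepsilon$-chain. This changes the measure by at most $K/L<\varepsilon/4$. We obtain an $\varepsilon$-loop $w$ that contains every $y_j$ and satisfies $\rho(e(w),\mu)<\varepsilon/2$.

To get length $\ell$, run around $w$ for $\ell-K$ steps and return to the starting point in $K$ steps. For large $\ell$ this loop contains all points of $w$, and its measure tends to $e(w)$ as $\ell\to\infty$. ∎

An *$\varepsilon$-model* of $f$ consists of a finite set $S$ and maps $s:S\to S$ and $\pi:S\to X$, such that $\pi(S)$ is $\varepsilon$-dense and $d(f(\pi a),\pi(sa))<\varepsilon$ for all $a\in S$. Finitely many $\varepsilon$-dense $\varepsilon$-loops form an $\varepsilon$-model: take the disjoint union of their index sets, with $s(i)=i+1$.

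Let $\omega(\eta)=\max\{d(f(x),f(y)):d(x,y)\le\eta\}$, which tends to $0$ with $\eta$.

**Lemma 4.** *Let $(S,s,\pi)$ be an $\varepsilon$-model, and let $\iota:S\to E_N$ be an injection with $d(\iota a,\pi a)\le\eta$ for all $a$. Then there is a map $\sigma:E_N\to E_N$ whose cycles are exactly the images under $\iota$ of the cycles of $s$, and*
$$d(f,\sigma)<\varepsilon+\eta+\omega(\eta).$$
*For a fixed model and fixed $\eta>0$, such an injection exists for all large $N$.*

*Proof.* Put $\sigma(\iota a)=\iota(sa)$. Send each remaining $x\in E_N$ to a point of $\iota(S)$ nearest to $f(x)$. All cycles lie in $\iota(S)$, because $\sigma(E_N)\subset\iota(S)$. The distance from $\sigma(x)$ to $f(x)$ is less than $\omega(\eta)+\varepsilon+\eta$ on $\iota(S)$, and less than $\varepsilon+\eta$ elsewhere.

Since $r_N\to0$ and $X$ has no isolated points, each ball $B(\pi a,\eta)$ eventually contains at least $|S|$ grid points. This gives $\iota$. ∎

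## 4. Proof of Theorem A

Fix a countable base of $\mathcal P$. For basic open sets $O_1,\dots,O_k$, let $\mathcal T(O_1,\dots,O_k)$ be the type of maps with exactly $k$ cycles whose measures, suitably numbered, lie in $O_1,\dots,O_k$. There are countably many such types, so a generic $f$ satisfies Theorem B for all of them. Fix such an $f$.

Let $\mu_j\in O_j\cap\mathcal M(f)$ for $j\le k$. Take one loop from Lemma 3 for each $\mu_j$, and apply Lemma 4 with $\eta=\varepsilon$. For every large $N$ we get a map $\sigma$ with exactly $k$ cycles and $d(f,\sigma)<2\varepsilon+\omega(\varepsilon)$. The measure of its $j$-th cycle is within $2\varepsilon$ of $\mu_j$.

As $\varepsilon$ is arbitrary, $\mathcal T(O_1,\dots,O_k)$ approximates $f$. It therefore contains $f_N$ for infinitely many $N$. Shrinking each $O_j$ to $\mu_j$ proves part 1.

If $\nu\in\mathcal M(f_N)$, then
$$\rho(f_*\nu,\nu)=\rho(f_*\nu,(f_N)_*\nu)\le r_N .$$
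So every limit of such measures, as $N\to\infty$, is $f$-invariant. With the case $k=1$ of part 1, this proves part 2. It also shows that every Hausdorff limit point of the convex sets $\mathcal M(f_N)$ is a compact convex subset of $\mathcal M(f)$.

Conversely, let $C\subset\mathcal M(f)$ be nonempty, compact and convex, and let $\mu_1,\dots,\mu_k\in C$ be $\varepsilon$-dense in $C$. By part 1, a subsequence of $\mathcal M(f_N)$ converges to their convex hull, which is within Hausdorff distance $\varepsilon$ of $C$. The set of limit points is closed, so it contains $C$. This proves part 3. ∎

## 5. Proof of Theorem C

To use all the grid points, we obtain the injection of Lemma 4 by sorting.

**Lemma 5.** *For each $N$, let $a^N$ and $b^N$ be tuples of equal length. Suppose that $e(a^N)\to\lambda$ and $e(b^N)\to\lambda$. Then the tuples can be reordered so that $\max_i d(a^N_i,b^N_i)\to0$.*

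*Proof.* Fix $\eta>0$. Since $X$ is a connected manifold, there is an $\eta$-dense sequence of distinct points $z_1,\dots,z_m$ with $d(z_j,z_{j+1})<\eta$.

About each $z_j$ choose two balls with $\lambda$-null boundary: a ball $B_j$ of radius between $\eta$ and $2\eta$, and a ball $D_j\subset B_j$, so small that the $D_j$ are disjoint. Assign each point of $X$ to the centre of the first ball containing it in the list $D_1,\dots,D_m,B_1,\dots,B_m$. This partitions $X$ into cells $A_j$ with null boundary and $D_j\subset A_j\subset B_j$.

The proportion of either tuple lying in $A_j$ tends to $\lambda(A_j)>0$. Hence, for large $N$ and all $j<m$, each tuple has fewer terms in $A_1\cup\dots\cup A_j$ than the other has in $A_1\cup\dots\cup A_{j+1}$.

Sort both tuples by cell index. Their $i$-th terms then lie in equal or consecutive cells, so they are less than $5\eta$ apart. ∎

**Proof of Theorem C.** Fix any $f\in H$. Lemma 3 with $\mu=\lambda$ gives numbers $\varepsilon_\ell\to0$ and, for every $\ell\ge1$, an $\varepsilon_\ell$-dense $\varepsilon_\ell$-loop $x^\ell$ of length $\ell$ with $\rho(e(x^\ell),\lambda)<\varepsilon_\ell$. For small $\ell$, take $\varepsilon_\ell=2$ and any tuple.

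Let $(\ell_1,\dots,\ell_k)$ be the $N$-th list. The loops $x^{\ell_1},\dots,x^{\ell_k}$ form a $\theta_N$-model, where $\theta_N=\max_j\varepsilon_{\ell_j}\to0$. Concatenate them, and if $u=q_N-\sum_j\ell_j$ is positive, append $x^u$ as padding. The resulting $q_N$-tuple $a^N$ satisfies
$$\rho(e(a^N),\lambda)\le\theta_N+\max_{1\le u\le q_N}\frac{u\,\varepsilon_u}{q_N}\longrightarrow0 .$$

By Lemma 5, its terms can be matched with the points of $E_N$ with displacement tending to $0$. Discarding the padding leaves an injection of the model into $E_N$. Lemma 4 now gives maps $\sigma_N$ with the prescribed cycle lengths and $d(f,\sigma_N)\to0$. Theorem B finishes the proof. ∎

For the list $(q_N)$, the maps $\sigma_N$ are cyclic permutations. So this argument also proves the Lax–Alpern theorem, without the marriage theorem or merging of cycles.

## 6. Proof of Theorem D

We use Brouwer's theorem in the Poincaré–Miranda form [Mi]. A continuous map from a rectangular box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for every $j$, its $j$-th component is positive on one face orthogonal to the $j$-th axis and negative on the opposite face.

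Let $V_p$ be the interior of the set of elements of $H$ that have a point of least period $p$.

**Lemma 6.** *If $g\in H$ has an interior point $z$ of least period $p$, then $g\in\overline{V_p}$.*

*Proof.* Take Lebesgue coordinates centred at $z$. Dilate them so that $B=[-2,2]^n$ is an arbitrarily small neighbourhood of $z$, with $g^i(B)\cap B=\emptyset$ for $0<i<p$. Let $C=(-1,1)^n$, and choose $a\in(0,1)$ with $g^p([-a,a]\times\{0\})\subset C$.

Two applications of Lemma 1(i) give $\psi\in H$, supported in $C$, such that $F=\psi g^p$ sends $(\pm a,0)$ into $\{\pm x_1>0\}$. For small $b>0$, the box $Q=[-a,a]\times[-b,b]^{n-1}\subset C$ satisfies $F(Q)\subset C$, and $F$ sends its faces $\{x_1=\pm a\}$ into $\{\pm x_1>0\}$.

Let $\Lambda_t=\operatorname{diag}(e^{(n-1)t},e^{-t},\dots,e^{-t})$. Fix $t$ so large that $\Lambda_tF$ sends those two faces into $\{\pm x_1>a\}$, and sends $Q$ into $\{|x_j|<b\text{ for all }j\ge2\}$. These conditions, and $F(Q)\subset C$, persist for every continuous $F'$ near $F$. Poincaré–Miranda, applied to $\Lambda_tF'-\mathrm{id}$, gives
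$$x\in Q\quad\text{with}\quad F'(x)\in C\quad\text{and}\quad\Lambda_tF'(x)=x. \tag{$*$}$$

Take a smooth function $\chi$, supported in the interior of $B$ and equal to $1$ on $C$. The vector field
$$\sum_{j\ge2}\Big(\partial_j(\chi x_1x_j)\,\mathbf e_1-\partial_1(\chi x_1x_j)\,\mathbf e_j\Big)$$
is divergence-free, so its time-$t$ map $\phi$, extended by the identity, belongs to $H$. On $C$ this field generates the linear flow $\Lambda$. Each coordinate is monotone along that flow, so $\phi(y)=\Lambda_ty$ whenever both $y$ and $\Lambda_ty$ lie in $C$.

Put $\tilde g=\phi\psi g$. Then $d(\tilde g,g)\le\operatorname{diam}B$. On $Q$ we have $\tilde g^i=g^i$ for $0<i<p$, and $\tilde g^p=\phi F$.

For $h$ near $\tilde g$, apply $(*)$ to $F'=\phi^{-1}h^p|_Q$. It gives $x\in Q$ with $h^p(x)=\phi F'(x)=\Lambda_tF'(x)=x$. The least period of $x$ is $p$, because $h^i(Q)\cap Q=\emptyset$ for $0<i<p$. Hence $\tilde g\in V_p$. ∎

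**Proof of Theorem D.** Suppose that $r_N<\delta(\varepsilon)$ and that $f_N$ has a cycle of length $p$. Lemma 1 gives $g\in H$ with $d(f,g)<\varepsilon$ that agrees with $f_N$ on this cycle. By Lemma 6, $d(f,V_p)<\varepsilon$.

Every $f_N$ has a cycle, so the open set $\bigcup_pV_p$ is dense. Thus a generic $f$ has a periodic point.

The same observation shows that condition 3 implies $f\in\overline{V_p}$. A generic $f$ lies in no $\partial V_p$, so 3 implies 1. Clearly 2 implies 3.

Finally, let $z$ have least period $p$. By Lemma 2, there is an $\varepsilon$-dense $\varepsilon$-chain $x_0,\dots,x_m$ ending at $z$. Extend it by $x_{m+i}=f^i(z)$ for $0<i<p$. On $S=\{0,\dots,m+p-1\}$ put $\pi(i)=x_i$ and $s(i)=i+1$, except that $s(m+p-1)=m$.

This is an $\varepsilon$-model with a single cycle, of length $p$. By Lemma 4, the type of maps with a single cycle, of length $p$, approximates $f$. Theorem B, applied to these countably many types, shows that 1 implies 2. ∎
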